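\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hull}{\mathrm{hull}}

\title{Colouring random graphs requires exponential size in Polynomial Calculus over roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge 3$ and every large enough constant $d$, we show that a random graph on $n$ vertices with average degree $d$ requires Polynomial Calculus refutations of $k$-colourability of size $2^{\Omega(n)}$ in Bayer's encoding, where the colours are $k$-th roots of unity. Earlier work gave only degree lower bounds for this encoding, and over roots of unity these do not imply size lower bounds. Our bound holds over every field in which the encoding is valid, and it survives the addition of $\{0,1\}$ and $\{+1,-1\}$ variables. It has the form $\exp(n/d^{O(1)})$, which improves the dependence on $d$ for the Boolean encoding as well.
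\end{abstract}

\section{Introduction}

Polynomial Calculus (PC) \cite{cei} is the proof system underlying Gr\"obner basis computations. A classical input for such computations is Bayer's encoding \cite{bayer} of the $k$-colourability of a graph $G=(V,E)$:
\begin{equation}\label{bayer}
y_v^k-1=0\quad(v\in V),\qquad\qquad \sum_{i=0}^{k-1}y_u^i\,y_v^{k-1-i}=0\quad(uv\in E).
\end{equation}
This is also the encoding used by the Nullstellensatz algorithms of De Loera et al.\ \cite{dlmm}. Lauria and Nordstr\"om \cite{ln} proved linear degree lower bounds for it on explicit graphs (see also \cite{ao}). Building on Romero and Tun\c{c}el \cite{rt}, Conneryd, de Rezende, Nordstr\"om, Pang and Risse \cite{cdnpr} proved linear degree lower bounds on sparse random graphs. With $\{0,1\}$ variables, these results give exponential size lower bounds by \cite{ips}. Over roots of unity the implication fails, since Tseitin formulas over $\pm1$ need linear degree \cite{bgip} and yet have short proofs. The recent size bounds for Resolution over polynomials \cite{braun,pang} concern disjunctions of low-degree equations and do not apply either. It has therefore remained open whether \eqref{bayer} can be refuted using few monomials of high degree. To our knowledge, no superpolynomial size lower bound for \eqref{bayer} has been published for any family of graphs.

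Sokolov \cite{sok} introduced the $\Split$ operation to prove size lower bounds over $\pm1$, and it was extended in \cite{imp,dmm}. Mouli \cite{mouli} used it to separate the Boolean and Fourier bases. His proof repeatedly picks a vertex touched by many large quadratic terms, restricts the formula until that vertex leaves the axioms, and splits there. It ends with a lower bound for a \emph{special degree} tailored to the formula. We carry this plan over to colouring, where there are no gadgets to work with, and settle the question above.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ for which the following holds. Fix $k\ge3$. Let $G$ be a random $d$-regular graph on $n$ vertices with $d\ge 3$ fixed, or let $G\sim G(n,d/n)$ with $2\le d\le n^{1/40}$. With probability $1-o(1)$, over every field whose characteristic does not divide $k$, every PC refutation of \eqref{bayer} has size at least $\exp\big(cn/(k^2d^{35})\big)$ and degree at least $cn/d^{10}$.
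\end{theorem}

These graphs are not $k$-colourable, with high probability, once $d\ge 2k\ln k$. For constant $d$ the size bound is optimal up to the constant in the exponent. The same proof covers the $\{0,1\}$ and $\{+1,-1\}$ encodings and any mixture of the three (Lemma \ref{encodings}). In \cite{cdnpr} the constant in the degree bound decays exponentially with $d$. Ours decays polynomially, as in the Resolution bound of Beame et al.\ \cite{bcmm}. We have not optimized the exponents.

We free a vertex by giving all its neighbours one colour. Two colours remain for it, and we split on these in the manner of Impagliazzo, Mouli and Pitassi \cite{imp}. For the degree bound we use a residue operator, following Alekhnovich and Razborov \cite{ar}. From \cite{rt,cdnpr} we take the idea of colouring each boundary vertex as a function of its one neighbour inside a closed set. Those works need the set to be closed under descending paths in a vertex order, which causes the exponential loss in $d$. We avoid this by applying $\Split$ a second time, inside the degree argument, together with a new special degree. Its definition adapts the irrational edge weights of Shelah and Spencer \cite{ss}.

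\section{Preliminaries}

\begin{definition}[Polynomial Calculus]
A PC refutation of a set of polynomials over a field $\F$ is a sequence of polynomials ending in $1$. Each one belongs to the set, or is a linear combination of two earlier ones, or is an earlier one multiplied by a variable. The size is the number of distinct monomials that occur, and the degree is the largest degree of a line.
\end{definition}

We prove our bounds for a stronger system whose lines are functions. From now on the colours are $0,1,2$, and $x_v$ denotes the colour of $v$. A function $\{0,1,2\}^V\to\F$ has \emph{degree} at most $D$ if it is a sum of functions that each depend on at most $D$ vertices.

\begin{definition}[Terms, $\Gamma$-refutations]\label{gref}
Let $\Gamma$ be a multiplicative subgroup of $\F$ of finite order $q$. A \emph{term} is a product $t=\prod_{v\in V}t_v(x_v)$ with factors $t_v:\{0,1,2\}\to\Gamma\cup\{0\}$. A \emph{$\Gamma$-refutation} of $G$ is a sequence of functions $\{0,1,2\}^V\to\F$ ending in $1$, each of which is
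\begin{enumerate}
\item an \emph{axiom}, that is, a function of $x_u,x_v$ for an edge $uv$ that vanishes whenever $x_u\ne x_v$;
\item a linear combination of two earlier lines; or
\item an earlier line multiplied by a function $g(x_v)$ of one vertex.
\end{enumerate}
Its size is the least number of terms whose span contains every line.
\end{definition}

\begin{lemma}\label{encodings}
Suppose that each variable of a polynomial system is interpreted as a function of one $x_v$ with values in $\Gamma\cup\{0\}$, and that each polynomial of the system then becomes zero or an axiom. Then every PC refutation of the system gives a $\Gamma$-refutation of no larger size and degree. This applies to \eqref{bayer}, with $q=k$, if the characteristic does not divide $k$.
\end{lemma}
\begin{proof}
Monomials become terms, and the rules of PC become rules 2 and 3. For \eqref{bayer}, extend the field by a primitive $k$-th root of unity $\omega$ and put $y_v=\omega^{x_v}$. Then $y_v^k-1$ is zero. If $x_u\ne x_v$, the edge polynomial equals $(y_u^k-y_v^k)/(y_u-y_v)=0$.
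\end{proof}

The lemma also applies to the usual indicator variables for colours, with twins, over $\{0,1\}$ (where $q=1$) or over $\{+1,-1\}$ (where $q=2$). All three encodings can be used together with $q\le 2k$. Over a finite field we may take $\Gamma=\F\setminus\{0\}$, which allows every extension variable that depends on a single vertex.

The next definition replaces the quadratic degree of \cite{sok}.

\begin{definition}[Active vertices]
A vertex $v$ is \emph{active} for a pair of terms $(t,t')$ if $t_v$ or $t'_v$ takes the value $0$, or if $t_v$ and $t'_v$ are not proportional. We allow $t=t'$.
\end{definition}

\begin{definition}[$\Split$, cf.\ \cite{sok,imp}]
A \emph{splitting} at $v$ consists of a set $K_v$ of one or two colours, a colour $a_v\notin K_v$, and a basis $B_v$ of the linear functionals on $\F^{K_v}$. We apply these functionals to a function of $x_v$ by first restricting it to $K_v$. The splitting \emph{separates} $(t,t')$ if every $\varphi\in B_v$ has $\varphi(t_v)=0$ or $\varphi(t'_v)=0$.

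Suppose that splittings are given at all vertices of a set $X$, and let $s=(\varphi_v)_{v\in X}\in\prod_{v\in X}B_v$. Then $\Split_s(P)$ is obtained from $P$ by applying $\varphi_v$ in coordinate $v$ for every $v\in X$. For a term this gives
$$\Split_s(t)=\prod_{v\in X}\varphi_v(t_v)\cdot\prod_{v\notin X}t_v(x_v).$$
We say that $t$ \emph{survives} $s$ if the first product is nonzero.
\end{definition}

The following two lemmas say that a short list of splittings is enough, and that $\Split$ respects multiplication.

\begin{lemma}\label{list}
There is a list of at most $6q^2$ splittings such that, whenever $v$ is active for $(t,t')$, some splitting in the list separates $(t,t')$ when placed at $v$.
\end{lemma}
\begin{proof}
If $t_v(i)=0$ or $t'_v(i)=0$, take $K_v=\{i\}$ and let $B_v$ consist of evaluation at $i$. Otherwise there are colours $i<j$ for which $\alpha=t_v(j)/t_v(i)$ and $\alpha'=t'_v(j)/t'_v(i)$ are distinct elements of $\Gamma$. Take $K_v=\{i,j\}$ and the functionals $f\mapsto f(j)-\alpha f(i)$ and $f\mapsto f(j)-\alpha' f(i)$. They form a basis, the first vanishes on $t_v$, and the second vanishes on $t'_v$. This uses at most $3+3q^2$ splittings.
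\end{proof}

\begin{lemma}\label{mult}
If $v\in X$, then $\Split_s(g(x_v)P)$ is a linear combination of the functions $\Split_{s'}(P)$ for which $s'$ agrees with $s$ outside $v$.
\end{lemma}
\begin{proof}
Expand the functional $f\mapsto\varphi_v(gf)$ in the basis $B_v$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The graphs}

Colouring part of a graph forbids some colours at the remaining vertices. We record this with marks.

\begin{definition}[Marked graphs, sparsity]
A \emph{marked graph} $H$ has a set $M$ of marked vertices, each with one forbidden colour. A colouring of a vertex set $Y$ is \emph{proper} if it has no monochromatic edge and uses no forbidden colour. Let $E(Y)$ be the set of edges inside $Y$, and put $\|Y\|=|E(Y)|+|Y\cap M|$. We call $H$ \emph{$(L,\gamma)$-sparse} if $\|Y\|\le\gamma|Y|$ whenever $|Y|\le L$. An ordinary graph is a marked graph with $M=\emptyset$.
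\end{definition}

\begin{definition}[Clean, scattered, good]
A vertex is \emph{clean} if the vertices within distance $2$ of it induce a tree. A set is \emph{scattered} if its vertices are clean and pairwise at distance at least $6$. A vertex is \emph{$b$-good} if it is clean and at most $b$ vertices lie within distance $5$ of it.
\end{definition}

A vertex that is not clean lies in a set of $i\le5$ vertices spanning at least $i$ edges. To see this, take an edge outside its breadth-first tree of depth $2$, together with the tree paths to the two ends of that edge.

The next lemma is all we need about random graphs. Its routine proof is in the Appendix.

\begin{lemma}\label{random}
Let $G$ be as in Theorem \ref{main}, and put
$$\ell=\frac{n}{2^9\mathrm{e}^{19}d^{10}},\qquad D=\lfloor \ell/7000\rfloor,\qquad b=\lceil 24d^5n/D\rceil.$$
With probability $1-o(1)$, $G$ is $(\ell,10/9)$-sparse and all but at most $D/4$ of its vertices are $b$-good.
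\end{lemma}

In a sparse graph, all the vertices of a scattered set can be freed at once. Similar colourings are used in \cite{rt,cdnpr}.

\begin{lemma}\label{extend}
Let $J$ be a graph in which every nonempty vertex set $Y$ spans fewer than $6|Y|/5$ edges. Let $Z$ be scattered in $J$, and let a colour $a_z$ be given for each $z\in Z$. Then $J-Z$ has a proper colouring in which every neighbour of each $z\in Z$ has colour $a_z$.
\end{lemma}
\begin{proof}
Colour the neighbours of $Z$ as prescribed. This is well defined and proper because $Z$ is scattered. Call a remaining vertex of $J-Z$ \emph{restricted} if it has a coloured neighbour. It is then at distance $2$ from exactly one $z\in Z$, so two colours are available for it. No two restricted vertices are adjacent. Such an edge would either put two vertices of $Z$ within distance $5$, or close a cycle within distance $2$ of one of them.

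Suppose that the colouring does not extend, and let $Y$ be a minimal set of remaining vertices to which it does not extend. Say that $Y$ has $\alpha$ restricted vertices and $\beta$ others. By minimality, each restricted vertex has at least $2$ neighbours in $Y$, and each other vertex has at least $3$. Hence $|E(Y)|\ge\alpha+3\beta/2$. The restricted vertices are independent, so also $|E(Y)|\ge2\alpha$. Averaging with weights $4/5$ and $1/5$ gives $|E(Y)|\ge 6|Y|/5$, a contradiction.
\end{proof}

We now state the degree bound in the form that the size argument needs. It is proved in Section \ref{degsec}.

\begin{definition}[Local consequences]
For a vertex set $Y$ of a marked graph $H$, let $I(Y)$ be the space of functions $\{0,1,2\}^{V(H)}\to\F$ that vanish whenever $Y$ is properly coloured. A \emph{local consequence on $Y$} is a function in $I(Y)$ that depends only on $Y$.
\end{definition}

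\begin{theorem}[Special degree lower bound]\label{deg}
Let $H$ be an $(L,9/8)$-sparse marked graph, and let $D\ge1$ be an integer with $3280D\le L$. Let $\mathcal N$ be the span of the local consequences on sets of at most $41D$ vertices. Then:
\begin{enumerate}
\item $1\notin\mathcal N$.
\item If $f\in\mathcal N$ has degree at most $D$ and $g$ depends on at most $D$ vertices, then $gf\in\mathcal N$.
\end{enumerate}
\end{theorem}

In particular, an $(L,9/8)$-sparse graph has no $\Gamma$-refutation whose lines all have degree at most $D$, because by induction every line would lie in $\mathcal N$.

\subsection{The size lower bound}

\begin{theorem}[Main theorem]\label{size}
Let $G$ be an $(\ell,10/9)$-sparse graph on $n$ vertices, and let $D=\lfloor\ell/7000\rfloor\ge1$. Suppose that all but at most $D/4$ vertices are $b$-good, and put $m=\lfloor D/(4b)\rfloor$. Then every $\Gamma$-refutation of $G$ has size at least
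$$\tfrac12\exp\Big(\frac{mD}{48q^2n}\Big)-1 .$$
\end{theorem}
\begin{proof}
Suppose that a smaller refutation exists. Let $T$ consist of the constant term $1$ and a smallest set of terms spanning the lines. Then $2|T|^2<\exp(mD/(24q^2n))$. Call a pair in $T\times T$ \emph{far} if it has at least $D$ active vertices. We first choose splittings on a scattered set that separate every far pair twice. We then colour a set around it, leaving a sparse marked graph. After that, each $\Split$ of each line is a nowhere-zero function times a function of low degree, and we reach a contradiction with Theorem \ref{deg}.

\paragraph{Choosing the splittings.}
We build a set $X$ one vertex at a time, for at most $m$ steps. A far pair has charge $2$, $1$ or $0$ according as it has been separated at no vertex, one vertex, or at least two vertices of $X$. A vertex is \emph{available} if it is $b$-good and at distance at least $6$ from $X$.

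At most $D/4+mb\le D/2$ vertices are unavailable, so each far pair has at least $D/2$ available active vertices. By Lemma \ref{list}, it is separated by at least $D/2$ of the at most $6q^2n$ choices of an available vertex and a splitting from the list. Separating a pair at least halves its charge. By averaging, some choice removes at least a $D/(24q^2n)$ fraction of the total charge, and we make that choice.

The total charge is an integer and starts at no more than $2|T|^2$. It therefore reaches $0$ within $m$ steps. The resulting set $X$ is scattered and has the following property.
\begin{quote}
$(\dagger)$ If $s$ and $s'$ differ in at most one coordinate, $t\in T$ survives $s$, and $t'\in T$ survives $s'$, then $(t,t')$ is not far.
\end{quote}
Indeed, a far pair is separated at two vertices of $X$, and $s$ and $s'$ agree at one of them.

\paragraph{Colouring around $X$.}
Let $W_0$ consist of $X$ and its neighbours, so $|W_0|\le mb\le D/4$. Among the sets of at most $\ell$ vertices that contain $W_0$, choose $W$ to minimize $|W|-\frac89|E(W)|$. The minimum is at most $D/4$. By sparsity it is at least $|W|/81$. Hence $|W|\le 81D/4\le\ell/2$.

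By minimality, every set $Y$ of at most $\ell/2$ vertices outside $W$ satisfies
\begin{equation}\label{rel}
|E(W\cup Y)|-|E(W)|\le\tfrac98|Y|.
\end{equation}
In particular, a vertex outside $W$ has at most one neighbour in $W$, and that neighbour is not in $X$.

Apply Lemma \ref{extend} to $G[W]$, the set $X$, and the colours $a_v$ of the splittings. We get a colouring $\chi$ of $W\setminus X$ that stays proper however each $v\in X$ is coloured from $K_v$. Let $H=G-W$. Mark each vertex of $H$ that has a neighbour in $W$, and forbid it the colour of that neighbour. By \eqref{rel}, $H$ is $(\ell/2,9/8)$-sparse. Since $3280D\le\ell/2$, Theorem \ref{deg} applies to $H$. Let $\mathcal N$ be the space it describes.

\paragraph{Lowering the degree.}
For a line $P$, let $P_s$ be $\Split_s(P)$ with $W\setminus X$ coloured by $\chi$. This is a function on $\{0,1,2\}^{V(H)}$. Call $s$ \emph{live} if some term of $T$ survives it. If $s$ is not live, then $P_s=0$ for every line $P$.

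For each live $s$, fix a term $t^s\in T$ that survives it. Let $c_s$ be the product of those factors $t^s_v$, $v\in V(H)$, that never vanish. At a vertex that is not active for a pair, the two factors are proportional and never vanish. So $(\dagger)$ gives three facts for live $s$:
\begin{enumerate}
\item[(a)] $P_s/c_s$ has degree less than $D$ for every line $P$.
\item[(b)] If $s'$ is live and differs from $s$ in at most one coordinate, then $c_{s'}/c_s$ depends on fewer than $D$ vertices.
\item[(c)] If the term $1$ survives $s$, then $c_s$ depends on fewer than $D$ vertices.
\end{enumerate}
We show by induction on the lines that $P_s/c_s\in\mathcal N$ for every live $s$.

Let $P$ be an axiom for an edge. If both ends lie in $W$, then $P_s=0$ by the choice of $\chi$. Otherwise neither end lies in $X$. Then $P_s$ is the scalar $\Split_s(1)$ times a local consequence of $H$ on at most two vertices. If this scalar is nonzero, (c) shows that $P_s/c_s$ is a local consequence on at most $D+1$ vertices.

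Linear combinations are immediate. Now let $P=g(x_v)Q$ for an earlier line $Q$.
\begin{itemize}
\item If $v\in W\setminus X$, then $P_s$ is a scalar multiple of $Q_s$.
\item If $v\in V(H)$, then $P_s/c_s=g\cdot Q_s/c_s$. This lies in $\mathcal N$ by (a) and Theorem \ref{deg}(2).
\item If $v\in X$, then by Lemma \ref{mult}, $P_s/c_s$ is a linear combination of the functions $(c_{s'}/c_s)\cdot(Q_{s'}/c_{s'})$, where $s'$ is live and agrees with $s$ outside $v$. Each of them lies in $\mathcal N$ by (a), (b) and Theorem \ref{deg}(2).
\end{itemize}

Finally, each basis $B_v$ contains a functional that is nonzero on the constant $1$, so the term $1$ survives some $s$. Applying the claim to the last line gives $1/c_s\in\mathcal N$. By (c) and Theorem \ref{deg}(2), we may multiply by $c_s$. Hence $1\in\mathcal N$, contradicting Theorem \ref{deg}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
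The parameters of Lemma \ref{random} satisfy $D=\Theta(n/d^{10})$, $b=\Theta(d^{15})$ and $m=\Theta(n/d^{25})$, with absolute constants. Thus $mD/n=\Theta(n/d^{35})$, which tends to infinity. The size bound follows from Lemma \ref{encodings} and Theorem \ref{size}. The degree bound follows from Lemma \ref{encodings} and the remark after Theorem \ref{deg}.
\end{proof}

\section{Proof of the special degree lower bound}\label{degsec}

In this section we prove Theorem \ref{deg}. Fix an $(L,9/8)$-sparse marked graph $H$, and call a vertex set \emph{small} if it has at most $L$ elements.

\subsection{Preliminaries}

Put $\lambda=\sqrt3/2$. We use three facts: $\lambda$ is irrational, $\lambda>6/7$, and $1-\frac98\lambda>\frac1{40}$. Let
$$\delta(Y)=|Y|-\lambda\|Y\|.$$
This function is submodular, and $\delta(Y)\ge|Y|/40$ for small $Y$.

\begin{definition}[Special degree, core]
For vertex sets $Y$ and $S$, put $\cost(Y,S)=\delta(Y)+\lambda|S\setminus Y|$. The \emph{special degree} $\tau(S)$ is the minimum of $\cost(Y,S)$ over small $Y$. A small set attaining the minimum is a \emph{core} of $S$.
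\end{definition}

A vertex of $S$ left outside the core is charged $\lambda$, the weight of an edge, rather than $1$. The proof of Lemma \ref{drop} depends on this choice.

\begin{lemma}\label{cores}
\begin{enumerate}
\item $\tau$ is monotone and $\tau(S)\le|S|$. If $U$ is a core of $S$, then $\tau(S\cup U)=\tau(S)$ and $|S\cup U|\le40\tau(S)$.
\item If $\cost(Y,S)=\cost(Y',S')$, then $|Y|=|Y'|$.
\item Let $\tau(S)\le L/80$ and let $U$ be a core of $S$. If $S'\subseteq S\cup U$, then every core $U'$ of $S'$ is contained in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $\cost(Y,S)$ is monotone in $S$, that $\cost(\emptyset,S)\le|S|$, and that $\cost(U,S\cup U)=\cost(U,S)\ge|S\cup U|/40$. For (2), note that $\cost(Y,S)$ is $|Y|$ plus an integer multiple of the irrational number $\lambda$.

For (3), put $\hat S=S\cup U$. By (1), $U$ is a core of $\hat S$, and $U\cup U'$ is small. Since $S'\subseteq\hat S$, a check at each vertex gives
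$$|\hat S\setminus(U\cup U')|+|S'\setminus(U\cap U')|\le|\hat S\setminus U|+|S'\setminus U'|.$$
Together with the submodularity of $\delta$, this yields
$$\cost(U\cup U',\hat S)+\cost(U\cap U',S')\le\cost(U,\hat S)+\cost(U',S').$$
Both costs on the right are minimal, so $\cost(U\cup U',\hat S)=\cost(U,\hat S)$. By (2), $|U\cup U'|=|U|$.
\end{proof}

Thus a set with $\tau(S)\le L/80$ has a unique core $U$, and we write $\hull(S)=S\cup U$. If $S'\subseteq\hull(S)$, then $\tau(S')\le\tau(S)$ and $\hull(S')\subseteq\hull(S)$.

\begin{definition}[Monomials and their order]
In this section a \emph{monomial} is a function $\mu=\prod_{v\in S}[x_v=i_v]$ with every $i_v\in\{1,2\}$. We call $S$ its \emph{support}. We order the monomials by the special degree of their supports, breaking ties in any fixed way.
\end{definition}

The monomials form a basis of the functions on $\{0,1,2\}^{V(H)}$. Those supported in $Y$ span the functions that depend only on $Y$.

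\begin{definition}[Residue]
A monomial is \emph{reducible} modulo $I(Y)$ if it is the largest monomial of some function in $I(Y)$. The irreducible monomials span a complement of $I(Y)$. The \emph{residue} $R_Y$ is the linear projection onto this complement with kernel $I(Y)$.
\end{definition}

Setting $x_v=0$ for all $v\notin Y$ preserves $I(Y)$. It deletes the monomials that are not supported in $Y$ and keeps the others. Consequently, if $f$ depends only on $Y$, then so does $R_Y(f)$.

\subsection{Construction of the operator}

We want to show that the residue of a monomial is already determined on its hull. For the next three lemmas, fix a monomial $\mu=\prod_{v\in S}[x_v=i_v]$ with $\tau(S)\le L/80$, and a small set $W\supseteq\hull(S)$. Let $U$ be the core of $S$, and put $X=S\setminus U$. For $v\notin U$, let
$$\kappa(v)=(\text{number of neighbours of $v$ in $U$})+[v\in M]+[v\in X].$$
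If $Y$ is disjoint from $U$ and $U\cup Y$ is small, the inequality $\cost(U\cup Y,S)\ge\cost(U,S)$ reads
\begin{equation}\label{closed}
|Y|\ \ge\ \lambda\Big(|E(Y)|+\sum_{v\in Y}\kappa(v)\Big).
\end{equation}
Taking $Y=\{v\}$ gives $\kappa(v)\le1$. Let $\partial U$ be the set of vertices of $W\setminus U$ that have a neighbour in $U$. Each $z\in\partial U$ has exactly one such neighbour, which we call $\pi(z)$. Moreover, $z$ is unmarked and lies outside $X$.

\begin{lemma}\label{retract}
The vertices of $W\setminus(U\cup X)$ can be coloured so that the following hold.
\begin{enumerate}
\item The colour of each $z\in\partial U$ is a function of $x_{\pi(z)}$, and all the other colours are constants.
\item $W$ is properly coloured whenever $U$ is properly coloured and $x_v\in\{0,i_v\}$ for all $v\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\{v\in W\setminus U:\kappa(v)=1\}$. We claim that $Z$ is scattered in $H[W\setminus U]$. A path with $j\le5$ edges between two vertices of $Z$ would give $j+1\ge\lambda(j+2)$ in \eqref{closed}. A vertex of $Z$ that is not clean would give $j\ge\lambda(j+1)$ for some $j\le5$. Both are impossible because $\lambda>6/7$.

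Each $z\in Z$ is of exactly one of three kinds. If $z$ is marked, let $a_z$ be its forbidden colour. If $z\in X$, let $a_z$ be the colour outside $\{0,i_z\}$. If $z\in\partial U$, let $a_z=0$. Apply Lemma \ref{extend} to $H[W\setminus U]$ to colour $W\setminus(U\cup Z)$. None of these vertices is marked or adjacent to $U$.

Give each marked $z\in Z$ a fixed colour other than $a_z$. Give each $z\in\partial U$ the colour $2$ if $x_{\pi(z)}=1$, and the colour $1$ otherwise. Both properties now hold.
\end{proof}

This substitution moves vertices of $\partial U$ into $U$. The next lemma shows that it can only move monomials down in the order.

\begin{lemma}\label{drop}
Let $X\subseteq S'\subseteq W$, with $\tau(S')\le\tau(S)$ and $S'\not\subseteq U\cup X$. Put $S^*=(S'\cap U)\cup\pi(S'\cap\partial U)$. Then $\tau(S^*\cup X)<\tau(S)$.
\end{lemma}
\begin{proof}
Let $Y$ be the core of $S'$, and write $Y_1=Y\cap U$ and $Y_2=Y\setminus U$. Let $p$ be the number of edges between $Y_2$ and $U\setminus Y_1$. The set $U\cup Y$ is small by Lemma \ref{cores}(1), so \eqref{closed} applies to $Y_2$. It gives
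$$\delta(Y)\ge\delta(Y_1)+\lambda|Y\cap X|+\lambda p.$$
Adding $\lambda|S'\setminus Y|$ and using $X\subseteq S'$, we get
$$\tau(S')\ge\delta(Y_1)+\lambda|X|+\lambda\big(p+|S'\setminus(X\cup Y)|\big).$$
Each vertex $w\in S^*\setminus Y_1$ has a witness of one of three kinds:
\begin{itemize}
\item $w$ itself, lying in $S'\setminus(X\cup Y)$;
\item a vertex $z\in\partial U$ with $\pi(z)=w$, lying in $S'\setminus(X\cup Y)$;
\item an edge from $Y_2$ to $w$.
\end{itemize}
Different vertices have different witnesses, so $|S^*\setminus Y_1|\le p+|S'\setminus(X\cup Y)|$. Therefore
$$\tau(S^*\cup X)\le\cost(Y_1,S^*\cup X)\le\cost(Y,S')\le\cost(U,S)=\tau(S).$$
Suppose that equality holds throughout. Lemma \ref{cores}(2) gives $|Y_1|=|Y|=|U|$, so $Y=U$. The last equality then says that $|S'\setminus U|=|X|$. Hence $S'\subseteq U\cup X$, contrary to assumption.
\end{proof}

\begin{lemma}\label{stable}
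If $\mu$ is reducible modulo $I(W)$, then it is reducible modulo $I(\hull(S))$.
\end{lemma}
\begin{proof}
Let $\mu$ be the largest monomial of $f\in I(W)$. After setting the vertices outside $W$ to colour $0$, we may assume that $f$ depends only on $W$. Put $\mu_X=\prod_{v\in X}[x_v=i_v]$.

Define a linear map $\Phi$ in three steps. First make the substitution of Lemma \ref{retract}. Then split at each $v\in X$ with the functional $g\mapsto g(i_v)-g(0)$. Finally multiply by $\mu_X$. By Lemma \ref{retract}(2), $\Phi(f)$ vanishes whenever $U$ is properly coloured. So $\Phi(f)\in I(U)\subseteq I(\hull(S))$.

Consider a monomial $\mu'$ of $f$ with support $S'$, and note that $\tau(S')\le\tau(S)$. There are three cases.
\begin{itemize}
\item Some factor of $\mu_X$ is missing from $\mu'$, say the one at $v$. The factor of $\mu'$ at $v$ then takes the same value on $0$ and $i_v$, and no substituted colour depends on $x_v$. Hence $\Phi(\mu')=0$.
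\item $\mu'$ contains $\mu_X$ and $S'\subseteq U\cup X$. Then $\Phi(\mu')=\mu'$. This case includes $\mu'=\mu$.
\item $\mu'$ contains $\mu_X$ and $S'\not\subseteq U\cup X$. By Lemma \ref{retract}(1), $\Phi(\mu')$ depends only on $S^*\cup X$. By Lemma \ref{drop}, all its monomials are smaller than $\mu$.
\end{itemize}
Thus $\mu$ is the largest monomial of $\Phi(f)$.
\end{proof}

For a monomial $\mu$ whose support $S$ has at most $L/80$ vertices, define $R(\mu)=R_{\hull(S)}(\mu)$. Extend $R$ linearly.

\begin{lemma}\label{same}
For such a monomial and every small $W\supseteq\hull(S)$, we have $R(\mu)=R_W(\mu)$.
\end{lemma}
\begin{proof}
Let $\mu'$ be a monomial of $R(\mu)$, with support $S'$. Then $S'\subseteq\hull(S)$, so $\tau(S')\le L/80$ and $\hull(S')\subseteq\hull(S)$. Since $\mu'$ is irreducible modulo $I(\hull(S))$, it is irreducible modulo the smaller space $I(\hull(S'))$. By Lemma \ref{stable} applied to $\mu'$, it is irreducible modulo $I(W)$. Also $\mu-R(\mu)\in I(\hull(S))\subseteq I(W)$, and the claim follows.
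\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Let $f$ be a local consequence on a set $Y$ with $|Y|\le41D\le L/80$. The set $W=\hull(Y)$ is small, and it contains the hull of the support of every monomial of $f$. Lemma \ref{same} gives $R(f)=R_W(f)=0$. Hence $R$ vanishes on $\mathcal N$. We now verify the two claims.

\paragraph{1.} The empty set is its own hull, and $I(\emptyset)=\{0\}$. So $R(1)=1$, and therefore $1\notin\mathcal N$.

\paragraph{2.} Let $f=\sum_\mu\alpha_\mu\mu\in\mathcal N$ have degree at most $D$, so that every support has at most $D$ vertices. Since $R(f)=0$,
$$f=\sum_\mu\alpha_\mu\big(\mu-R(\mu)\big).$$
Each $\mu-R(\mu)$ is a local consequence on a hull, which has at most $40D$ vertices by Lemma \ref{cores}(1). Multiplying it by $g$ gives a local consequence on at most $41D$ vertices. Hence $gf\in\mathcal N$.
\end{proof}

\appendix
\section{Proof of the random graph lemma}

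We prove Lemma \ref{random}. In $G(n,d/n)$, any $j$ given edges are all present with probability at most $(2d/n)^j$. The same holds in the configuration model for $d$-regular graphs when $j\le dn/4$. For fixed $d$ that model is simple with probability bounded away from $0$ \cite[Chapter 9]{jlr}, so it is enough to bound failure probabilities there.

For $1\le s\le\ell$, put $j=\lfloor10s/9\rfloor+1$. The probability that some $s$ vertices span $j$ edges is at most
$$\binom ns\Big(\frac{\mathrm{e}s^2}{2j}\Big)^j\Big(\frac{2d}n\Big)^j\le\Big(\frac{\mathrm{e}n}s\Big)^s\Big(\frac{\mathrm{e}ds}n\Big)^{10s/9}=\Big(\frac12\Big(\frac s\ell\Big)^{1/9}\Big)^s .$$
Since $\ell\to\infty$, the sum over $s$ is $o(1)$. This proves sparsity.

The expected number of sets of $i\le5$ vertices that span at least $i$ edges is $O(d^5)=o(D)$. By Markov's inequality, with probability $1-o(1)$ at most $D/8$ vertices are not clean.

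The sum of the sizes of all balls of radius $5$ is at most the number of directed paths with at most $5$ edges. In a $d$-regular graph this number is at most $2d^5n$. In $G(n,d/n)$ its mean is at most $2d^5n$. By the second moment method, the number of copies of a fixed graph is $(1+o(1))$ times its mean with probability $1-o(1)$, provided that the expected count of each of its subgraphs tends to infinity \cite[Section 3.1]{jlr}. This condition holds for paths because $d\ge2$. So in both models the sum is at most $3d^5n$ with probability $1-o(1)$. Then at most $3d^5n/b\le D/8$ balls have more than $b$ vertices. \qed

\end{document}
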